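\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\seq{\subseteq}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cQ{\mathcal{Q}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\clqed}{\hfill$\dashv_{\text{\scriptsize{claim}}}$}

\title[Property $\mathcal{Q}$ and reflexive embeddability]{Kalton's property $\mathcal{Q}$ does not imply embeddability into a reflexive space}
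\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We construct a separable Banach space which has Kalton's property $\mathcal{Q}$, but does not coarsely embed into any reflexive Banach space or any stable metric space. Its unit ball does not uniformly embed into such a space either. This solves in the negative a problem recorded by Baudier and Lancien. The proof uses the separate continuity of stable functions on spaces of types, iterated along well-founded trees. We also show that the answer remains negative if property $\mathcal{Q}$ is strengthened by allowing the interlacing graphs of any fixed generalized Schreier family.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Kal}, Kalton proves that $c_0$ does not embed coarsely or uniformly into any reflexive Banach space. His result contrasts with a theorem of Brown and Guentner \cite{BG}, by which every metric space of bounded geometry does embed coarsely into a reflexive space. Kalton also extends the positive result to all \emph{stable} metric spaces, and his embedding was later sharpened by Baudier and Lancien \cite{BLtight}.

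The obstruction found in \cite{Kal} is a concentration phenomenon for maps defined on the set $[\N]^k$ of $k$-element subsets of $\N$. Call $u,v\in[\N]^k$ \emph{interlaced} if $u_1<v_1<\ldots<u_k<v_k$. Given a map $F$ from $[\N]^k$ to a metric space, let $\omega(F)$ be the supremum of $d(F(u),F(v))$ over interlaced pairs. A metric space $Y$ has \textbf{property $\cQ$ with constant $C$} if for every $k\geq 1$, every bounded $F\colon[\N]^k\to Y$, and every $\epsilon>0$, there is an infinite $I\seq\N$ such that
\[
\diam F([I]^k)\leq C\omega(F)+\epsilon.\footnote{Remark \ref{rem:conventions} compares this with the formulation in terms of Lipschitz maps.}
\]
Kalton shows that reflexive spaces and stable metric spaces have property $\cQ$, while $c_0$ and the James space do not. He also shows that a Banach space of nontrivial type with property $\cQ$ is reflexive. So within that class, $\cQ$ is equivalent to coarse embeddability into a reflexive space. More recently, Baudier, Schlumprecht, and Zs\'ak \cite{BSZ} proved that $\cQ$ implies \emph{upper stability}, a relaxation of stability introduced in \cite{Bau}, and Su\'arez \cite{Sua} constructed separable $\mathcal{L}_\infty$-spaces with property $\cQ$.

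It is thus natural to ask whether Kalton's obstruction is the only one. This is Problem 33 in the monograph of Baudier and Lancien \cite{BL}:
\begin{quote}
Does every metric space with property $\cQ$ coarsely embed into a reflexive Banach space?
\end{quote}
We show that the answer is no, even for Banach spaces, and that the same is true in the uniform category. Moreover, the constant in property $\cQ$ can be made arbitrarily close to $2$, which is the constant that Kalton's argument gives for reflexive spaces.

\begin{theorem}[main result]\label{thm:main}
Fix $C>2$. There is a separable Banach space $X$, and a countable uniformly discrete set $M\seq X$, with the following properties.
\begin{enumerate}[$(a)$]
\item $X$, and hence $M$, has property $\cQ$ with constant $C$.
\item $M$, and hence $X$, does not coarsely embed into any reflexive Banach space or any stable metric space.
\item The unit ball of $X$ does not uniformly embed into any reflexive Banach space or any stable metric space.
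\end{enumerate}
\end{theorem}

To prove this we need an obstruction that property $\cQ$ does not see. We obtain it from stability, which also underlies Conant and Pillay's regularity lemma for stable functions on groups \cite{CP}. Their argument rests on two facts, both going back to Grothendieck \cite{Gro}: a stable function extends to a \emph{separately continuous} function on pairs of types, and inner products are stable. They use separate continuity to analyze the generic types of a group, and then transfer the conclusion to actual group elements. Our argument is loosely analogous, with the group replaced by a well-founded tree and the inner product replaced by the duality pairing of a reflexive space. Separate continuity lets us descend from the generic type of the tree to a pair of leaves, changing one of the two arguments at a time. The number of steps need not be bounded in advance. As a result, stable and reflexive spaces have concentration not only on $[\N]^k$, but on every \emph{front} in the sense of Nash-Williams (Theorem \ref{thm:fronts}). For $[\N]^k$ itself, this specializes to arguments of Raynaud \cite{Ray} and Kalton \cite{Kal}.

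Most of the work then goes into building a space in which concentration fails on fronts of infinite rank, but holds on each $[\N]^k$. The interlacing metric on a Schreier family will not do, since it contains Kalton's graphs. (Metric spaces indexed by Schreier families were used for universality problems in \cite{BLMS}.) In Section \ref{sec:construction} we instead take sets made of $L$ Schreier blocks, and truncate the interlacing metric at each position by the number of blocks that remain. Interlaced points are then at bounded distance, while successive points are at distance $L$. However, two points can be close only if they alternate a very large number of times, and a family indexed by $[\N]^k$ cannot supply these alternations. In Section \ref{sec:main} we turn this into a proof of property $\cQ$ for the whole Lipschitz-free space. The same proof shows that strengthening $\cQ$ by any fixed generalized Schreier family still does not yield embeddability (Theorem \ref{thm:general}).

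\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We let $\N=\{1,2,\ldots\}$ and $[t]=\{1,\ldots,t\}$. Intervals such as $(t,t']$ consist of integers. The elements of a set $u\seq\N$ are listed as $u_1<u_2<\ldots$, and $\max\emptyset=0$. Banach spaces are real, and $B_X$ is the closed unit ball of $X$.

A map $F$ between metric spaces is a \textbf{coarse embedding} if there are nondecreasing $\kappa_1,\kappa_2\colon[0,\infty)\to[0,\infty)$, with $\kappa_1$ unbounded, such that
\[
\kappa_1(d(x,y))\leq d(F(x),F(y))\leq\kappa_2(d(x,y))
\]
for all $x,y$. It is a \textbf{uniform embedding} if it is injective and both $F$ and $F^{-1}$ are uniformly continuous.

\subsection{Stable binary functions}

Given a set $V$, let $\beta V$ be the compact space of ultrafilters on $V$. It will play the role of the type space.

\begin{definition}\label{def:stable}
A bounded function $\varphi\colon V\times V\to\R$ is \textbf{stable} if for all $p,q\in\beta V$,
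\[
\lim_{x\to p}\lim_{y\to q}\varphi(x,y)=\lim_{y\to q}\lim_{x\to p}\varphi(x,y).
\]
We denote the common value by $\varphi(p,q)$. A metric space is \textbf{stable} if its metric is stable on every bounded subset.
\end{definition}

It is standard that this is equivalent to the double limit condition for sequences, as used in \cite{Gro,KM,Kal}. In model-theoretic terms it is stability in a model (see \cite{BY}), which is weaker than the uniform stability assumed in the main theorem of \cite{CP}. Note that the left side of the displayed equation is continuous in $p$, and the right side is continuous in $q$. So $\varphi(p,q)$ is separately continuous on $\beta V\times\beta V$.

The next fact takes the place of the stability of inner products.

\begin{fact}\label{fact:pairing}
Let $Y$ be a reflexive Banach space, and let $G\colon V\to Y^*$ and $H\colon V\to Y$ be bounded. Then $\varphi(x,y)=\langle G(x),H(y)\rangle$ is stable, and $\varphi(p,q)=\langle\lim_p G,\lim_q H\rangle$, where the limits are weak limits.
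\end{fact}

Indeed, the weak limits exist by reflexivity, and the pairing is weakly continuous in each variable.

\subsection{Fronts}

The following notion originates in work of Nash-Williams \cite{NW}.

\begin{definition}\label{def:front}
A \textbf{front} is a family $\cF$ of nonempty finite subsets of $\N$ such that every infinite subset of $\N$ has exactly one initial segment in $\cF$. A \textbf{node} of $\cF$ is an initial segment, possibly empty, of a member of $\cF$. For $I\seq\N$, we write $\cF\res I=\{u\in\cF:u\seq I\}$.

A pair $(u,v)$ of members of $\cF$ is \textbf{interlaced} if each of the inequalities $u_i<v_i$ and $v_i<u_{i+1}$ holds whenever both of its sides are defined.
\end{definition}

In other words, $u$ and $v$ alternate until one of them runs out. No member of a front is a proper initial segment of another. It follows that if $s$ is a node and $s\notin\cF$, then $s\cup\{n\}$ is a node for every $n>\max s$. It also follows that the tree of nodes has no infinite branch.

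We will build interlaced pairs by the following \textbf{alternating procedure}. Start with two empty nodes. At each step, extend one of them by an integer larger than all integers used so far. The two nodes take turns, beginning with the first, and once a node belongs to $\cF$ the remaining steps go to the other one. Since there is no infinite branch, the procedure stops, and its output is an interlaced pair.

\begin{definition}\label{def:conc}
Let $\cF$ be a front and $Y$ a metric space. Given $F\colon\cF\to Y$, let $\omega(F)$ be the supremum of $d(F(u),F(v))$ over interlaced pairs $(u,v)$. We say $Y$ is \textbf{$(\cF,C)$-concentrated} if for every bounded $F\colon\cF\to Y$ and every $\epsilon>0$, there is an infinite $I\seq\N$ such that $\diam F(\cF\res I)\leq C\omega(F)+\epsilon$.
\end{definition}

Thus $Y$ has property $\cQ$ with constant $C$ if and only if it is $([\N]^k,C)$-concentrated for all $k$.

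\begin{remark}\label{rem:conventions}
Property $\cQ$ is often stated as $\diam F([I]^k)\leq C\operatorname{Lip}(F)$, where $[\N]^k$ carries the path metric of the graph in which distinct $u,v$ are adjacent when $u_1\leq v_1\leq\ldots\leq u_k\leq v_k$, or vice versa. This graph has finite diameter, so Lipschitz maps are bounded. Also $\omega(F)\leq\operatorname{Lip}(F)$. Hence our formulation with constant $C$ implies that one with any constant greater than $C$, and Theorem \ref{thm:main} holds under either convention.
\end{remark}

For the rest of the paper, we fix a nonprincipal ultrafilter $\cU$ on $\N$.

\begin{definition}\label{def:generic}
Let $\cF$ be a front. For each node $s$, define $p_s\in\beta\cF$ by well-founded recursion. If $s\in\cF$ then $p_s$ is the principal ultrafilter at $s$. Otherwise $p_s=\lim_{n\to\cU}p_{s\cup\{n\}}$, i.e.,
\[
E\in p_s\quad\Leftrightarrow\quad\{n>\max s:E\in p_{s\cup\{n\}}\}\in\cU.
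\]
We call $p=p_\emptyset$ the \textbf{generic type} of $\cF$.
\end{definition}

\begin{proposition}\label{prop:large}
Let $\cF$ be a front with generic type $p$. If $E\in p$ then $\cF\res I\seq E$ for some infinite $I\seq\N$.
\end{proposition}
\begin{proof}
Choose $i_1<i_2<\ldots$ so that, for each $m$, we have $E\in p_s$ for every node $s\seq\{i_1,\ldots,i_m\}$. This is possible since the choice of $i_{m+1}$ is subject to finitely many conditions, each of which defines a set in $\cU$. Let $I=\{i_1,i_2,\ldots\}$. If $u\in\cF\res I$ then $E\in p_u$, i.e., $u\in E$.
\end{proof}

\subsection{Regular families}

A finite set $s'\seq\N$ is a \textbf{spread} of $s$ if $|s'|=|s|$ and $s'_i\geq s_i$ for all $i$. A family of finite subsets of $\N$ is \textbf{compact} if it is closed in $\{0,1\}^{\N}$. For a family closed under subsets, this says that no infinite set has all of its finite initial segments in the family.

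\begin{definition}
A family $\cA$ of finite subsets of $\N$ is \textbf{regular} if it is compact, contains all singletons, and is closed under subsets and spreads. We let $\cA^{(k)}$ denote the family of unions of $k$ members of $\cA$.
\end{definition}

If $\cA$ is regular then so is $\cA^{(k)}$, where compactness holds because union is a continuous operation. Note that $[\N]^k\seq\cA^{(k)}$.

\begin{example}\label{ex:schreier}
The sets of size at most $1$ form a regular family. This is the only case needed for Theorem \ref{thm:main}. The generalized Schreier families of Alspach and Argyros \cite{AA} are regular, and their ranks are unbounded in $\omega_1$. For any regular $\cA$, the sets $s\notin\cA$ with $s\backslash\{\max s\}\in\cA$ form a front, which is contained in $\cA^{(2)}$ and has every member of $\cA$ as a node.
\end{example}

\subsection{Lipschitz-free spaces}

Let $(M,d)$ be a metric space with a base point $0$. We use the following standard facts about its Lipschitz-free space $X$ (see \cite{GK}). The dual $X^*$ is the space of Lipschitz functions $f\colon M\to\R$ with $f(0)=0$, normed by the Lipschitz constant. There is an isometric embedding $x\mapsto e_x$ of $M$ into $X$, with $e_0=0$ and $\langle f,e_x\rangle=f(x)$, whose image spans a dense subspace. We also use McShane's theorem that a real-valued Lipschitz function on a subset of $M$ extends to $M$ with the same Lipschitz constant.

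\section{Main stability result}\label{sec:stability}

Throughout this section, $\cF$ is a front with generic type $p$. We first show that the generic value of a stable function is approximately attained on an interlaced pair.

\begin{lemma}\label{lem:descend}
Let $\varphi\colon\cF\times\cF\to\R$ be stable. Fix $E\in p$ and $\epsilon>0$. Then there is an interlaced pair $(u,v)$, with $u,v\in E$, such that $|\varphi(u,v)-\varphi(p,p)|<\epsilon$.
\end{lemma}
\begin{proof}
We run the alternating procedure so that the current nodes $s,s'$ always satisfy
\[
E\in p_s,\qquad E\in p_{s'},\qquad |\varphi(p_s,p_{s'})-\varphi(p,p)|<\epsilon.
\]
This holds when $s=s'=\emptyset$. Suppose $s$ is to be extended. By separate continuity, the set of $q\in\beta\cF$ such that $E\in q$ and $|\varphi(q,p_{s'})-\varphi(p,p)|<\epsilon$ is an open neighborhood of $p_s$. So it contains $p_{s\cup\{n\}}$ for infinitely many $n$, and we choose such an $n$ larger than all integers used so far. The case of $s'$ is symmetric. When the procedure stops, both ultrafilters are principal, and we have the desired pair.
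\end{proof}

\begin{theorem}\label{thm:fronts}
Suppose $Y$ is a stable metric space or a reflexive Banach space. Then $Y$ is $(\cF,2)$-concentrated.
\end{theorem}
\begin{proof}
Fix a bounded map $F\colon\cF\to Y$ and some $\epsilon>0$. By Proposition \ref{prop:large} and the triangle inequality, it suffices to find $w\in Y$ such that $\lim_{v\to p}d(w,F(v))<\omega(F)+\epsilon$.

First assume $Y$ is a stable metric space. Then $\varphi(u,v)=d(F(u),F(v))$ is stable, and so $\varphi(p,p)\leq\omega(F)$ by Lemma \ref{lem:descend}. By definition of $\varphi(p,p)$, we may take $w=F(u)$ for a suitable $u\in\cF$.

Now assume $Y$ is reflexive. Let $w$ be the weak limit of $F$ along $p$, and set $R=\lim_{v\to p}\|F(v)-w\|$. For each $u\in\cF$, choose $G(u)\in B_{Y^*}$ such that $\langle G(u),F(u)-w\rangle=\|F(u)-w\|$. By Fact \ref{fact:pairing}, the function $\varphi(u,v)=\langle G(u),F(v)-w\rangle$ is stable and $\varphi(p,p)=0$. So Lemma \ref{lem:descend} yields an interlaced pair $(u,v)$ with $\|F(u)-w\|>R-\frac{\epsilon}{2}$ and $|\varphi(u,v)|<\frac{\epsilon}{2}$. Therefore
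\[
\omega(F)\geq\langle G(u),F(u)-F(v)\rangle=\|F(u)-w\|-\varphi(u,v)>R-\epsilon.\qedhere
\]
\end{proof}

We will also need a version of Lemma \ref{lem:descend} for families of measures, which is a gliding hump argument along the tree.

\begin{definition}\label{def:windows}
Let $(u,v)$ be an interlaced pair, and write $u\cup v=\{n_1<\ldots<n_m\}$. A \textbf{system of windows above $T$} for $(u,v)$ is a sequence of intervals $W_i=(t_{i-1},t_i]$, where $T=t_0<t_1<\ldots<t_m$, such that $n_i\in W_i$ for all $1\leq i\leq m$. For $w\in\{u,v\}$, the \textbf{windows of $w$} are the $W_i$ with $n_i\in w$, and $W(w)$ denotes their union.
\end{definition}

Note that $[T]$, $W(u)$, and $W(v)$ are pairwise disjoint.

\begin{lemma}\label{lem:hump}
Let $\Omega$ be a compact family of finite subsets of $\N$, and let $(\nu_u)_{u\in\cF}$ be positive measures on $\Omega$ with uniformly bounded total mass. Fix $\epsilon>0$. Then the following holds for all sufficiently large $T$. For any $E\in p$, there is an interlaced pair $(u,v)$, with $u,v\in E$, and a system of windows above $T$, such that for both $w\in\{u,v\}$,
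\[
\nu_w\big(\{\sigma\in\Omega:\sigma\not\seq[T]\cup W(w)\}\big)<\epsilon.
\]
\end{lemma}
\begin{proof}
For each node $s$, let $\nu_s$ be the weak$^*$ limit of $(\nu_u)_{u\in\cF}$ along $p_s$ in $C(\Omega)^*$. This is a finite measure on the countable compact space $\Omega$, and the notation is consistent when $s\in\cF$. Given $J\seq\N$, let $\Omega_J=\{\sigma\in\Omega:\sigma\cap J\neq\emptyset\}$, which is clopen if $J$ is finite. Set $\tau_s(t)=\nu_s(\Omega_{(t,\infty)})$. Since every member of $\Omega$ is finite, $\tau_s(t)\to 0$ as $t\to\infty$.

Let $\epsilon_i=2^{-i-1}\epsilon$, and let $T$ be any integer with $\tau_\emptyset(T)<\epsilon_0$. Fix $E\in p$. We run the alternating procedure. After step $i$ we will have nodes $s,s'$, subsets $D\in p_s$ and $D'\in p_{s'}$ of $E$, and an integer $t_i\geq\max(s\cup s')$ such that
\[
\tau_s(t_i)<\epsilon_i\quad\text{and}\quad\tau_{s'}(t_i)<\epsilon_i.
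\]
We start with $D=D'=E$ and $t_0=T$.

Suppose $s$ is to be extended at step $i\geq1$ (the other case is symmetric). Choose $n_i>t_{i-1}$ with $D\in p_{s\cup\{n_i\}}$, and replace $s$ by $s\cup\{n_i\}$. Then choose $t_i\geq n_i$ large enough for the two displayed inequalities, and set $W_i=(t_{i-1},t_i]$. The node $s'$ has not changed, so
\[
\nu_{s'}(\Omega_{W_i})\leq\tau_{s'}(t_{i-1})<\epsilon_{i-1}.
\]
Since $\Omega_{W_i}$ is clopen, the set $\{w\in\cF:\nu_w(\Omega_{W_i})<\epsilon_{i-1}\}$ is in $p_{s'}$. We replace $D'$ by its intersection with this set.

Suppose the procedure stops after $m$ steps with the pair $(u,v)$. Then $u\in D$ and $v\in D'$. If $\sigma\not\seq[T]\cup W(v)$, then $\sigma$ meets a window of $u$ or meets $(t_m,\infty)$. So the $\nu_v$-measure of the set of such $\sigma$ is at most $\epsilon_0+\ldots+\epsilon_m<\epsilon$. The same argument applies to $\nu_u$.
\end{proof}

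\section{The construction}\label{sec:construction}

Throughout this section, we fix a regular family $\cA$ and an integer $K\geq2$. Define
\[
\cS=\{\emptyset\}\cup\{s\neq\emptyset:s\in\cA^{(\min s)}\}.
\]
When $\cA$ consists of the sets of size at most $1$, this is the classical Schreier family of sets with $|s|\leq\min s$. In general, $\cS$ contains all singletons and is closed under subsets and spreads. If all finite initial segments of an infinite set $I$ were in $\cS$, then they would be in the compact family $\cA^{(\min I)}$, which is impossible. So $\cS$ is regular.

Given a finite set $s\seq\N$, let $b(s)$ be the least number of members of $\cS$ whose union is $s$, with $b(\emptyset)=0$. Then $b$ is monotone and subadditive, equals $1$ on singletons, and does not increase under spreading. Since each $\cS^{(L)}$ is compact, $b$ is unbounded on the finite initial segments of any infinite set. It follows that for each $L\geq1$,
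\[
M_L=\{x:b(x)=L\text{ and }b(x\backslash\{\max x\})=L-1\}
\]
is a front.

Given $x\in M_L$ and $t\in\N$, define the \textbf{count} and the \textbf{height} of $x$ at $t$ by
\[
c_x(t)=|x\cap[t]|\qquad\text{and}\qquad h_x(t)=L-b(x\cap[t]).
\]
So $h_x$ takes values in $\{0,\ldots,L\}$, decreases in steps of size at most $1$, and vanishes for $t\geq\max x$. For $t\in\N$ and $a\in\Z$, set
\[
g_{t,a}(x)=\max\{h_x(t)-|c_x(t)-a|,\,0\}.
\]
Finally, for $x,y\in M_L$, set
\[
\rho(x,y)=\sup_{t,a}|g_{t,a}(x)-g_{t,a}(y)|.
\]
This is a pseudometric on $M_L$ with values in $\{0,\ldots,L\}$.

\begin{proposition}\label{prop:rho}
Fix $x,y\in M_L$.
\begin{enumerate}[$(a)$]
\item If $(x,y)$ is interlaced then $\rho(x,y)\leq2$.
\item If $\max x<\min y$ then $\rho(x,y)=L$.
\item If $x\cap[T]=y\cap[T]$ then $\rho(x,y)\leq h_x(T)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part $(a)$. Let $t^*=\min\{\max x,\max y\}$. Fix $t\leq t^*$, and set $s=x\cap[t]$ and $s'=y\cap[t]$. These sets alternate, so $|s|-|s'|\in\{0,1\}$. Moreover, $s'$ is a spread of a subset of $s$, and $s\backslash\{x_1\}$ is a spread of a subset of $s'$. Hence $b(s')\leq b(s)\leq b(s')+1$. So the counts and the heights of $x$ and $y$ at $t$ each differ by at most $1$, which gives $|g_{t,a}(x)-g_{t,a}(y)|\leq2$. At $t^*$, one of the heights is $0$, and so the other is at most $1$. Thus for $t>t^*$, both $g_{t,a}(x)$ and $g_{t,a}(y)$ are in $\{0,1\}$.

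Part $(b)$. For $t=\max x$, we have $g_{t,0}(x)=0$ and $g_{t,0}(y)=L$.

Part $(c)$. If $t\leq T$ then $g_{t,a}(x)=g_{t,a}(y)$. If $t>T$ then both values lie between $0$ and $h_x(T)=h_y(T)$.
\end{proof}

The next lemma is the key property of $\rho$. It says that if two points are close, and can alternate only along the windows of a set in $\cA^{(k)}$, then they have lost most of their height before the windows begin.

\begin{lemma}\label{lem:key}
Let $(u,v)$ be an interlaced pair in a front $\cF\seq\cA^{(k)}$, with a system of windows above some $T\geq 2L(k+1)$. Suppose $x,y\in M_L$ satisfy $x\seq[T]\cup W(u)$ and $y\seq[T]\cup W(v)$. Then $h_x(T)\leq\rho(x,y)+2$.
\end{lemma}
\begin{proof}
Let $r=\rho(x,y)$ and suppose, toward a contradiction, that $h_x(T)\geq r+3$. Choose $t>T$ with $h_x(t)=r+1$, and set $z=x\cap(T,t]$. Then $z\seq W(u)$. By subadditivity of $b$,
\[
b(z)\geq h_x(T)-h_x(t)\geq2,
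\]
and so $z\notin\cS$.\medskip

\noindent\textit{Claim.} Each window of $u$ contains fewer than $2L$ elements of $z$.

\noindent\textit{Proof.} Fix $t'\leq t$ and let $a=c_x(t')$. Then $g_{t',a}(x)=h_x(t')>r$, and so $g_{t',a}(y)>0$. It follows that
\[
|c_x(t')-c_y(t')|<h_y(t')\leq L.\tag{$\dagger$}
\]
Now let $(t_{i-1},t_i]$ be a window of $u$ that meets $z$, and set $t''=\min\{t_i,t\}$. Since $y$ misses this window, $c_y(t'')=c_y(t_{i-1})$. Applying $(\dagger)$ at $t_{i-1}$ and at $t''$, we obtain $c_x(t'')-c_x(t_{i-1})<2L$.\clqed\medskip

By the claim, $z$ is a union of $2L$ sets, each of which meets every window of $u$ at most once. Let $\{w_1<\ldots<w_j\}$ be a nonempty one among them, and let $m_i$ be the element of $u$ in the same window as $w_i$. Then $w_{i+1}>m_i$ for all $i<j$. So $\{w_2,\ldots,w_j\}$ is a spread of $\{m_1,\ldots,m_{j-1}\}\seq u$, and hence is in $\cA^{(k)}$. Therefore $\{w_1,\ldots,w_j\}\in\cA^{(k+1)}$.

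Altogether, $z\in\cA^{(2L(k+1))}$. Since $\min z>T\geq2L(k+1)$, we conclude that $z\in\cS$, which is a contradiction.
\end{proof}

We now assemble the spaces in the main theorem. The sets $M_L$ are pairwise disjoint, since $b$ has the constant value $L$ on $M_L$.

\begin{definition}\label{def:M}
Let $M=\{0\}\cup\bigcup_{L>K}M_L$, where $0$ is a new point. Define a metric $d$ on $M$ as follows.
\begin{enumerate}[$(i)$]
\item If $x,y\in M_L$ are distinct then $d(x,y)=\max\{K,\rho(x,y)\}$.
\item If $x\in M_L$ then $d(x,0)=L$.
\item If $x\in M_L$ and $y\in M_{L'}$, with $L\neq L'$, then $d(x,y)=L+L'$.
\end{enumerate}
Let $X$ be the Lipschitz-free space of $(M,d)$ with base point $0$.
\end{definition}

The triangle inequality holds because $(i)$ defines a metric of diameter at most $L$ on $M_L$. Since $M$ is countable, $X$ is separable.

\begin{proposition}\label{prop:norm}
Let $\mu=\sum_{x\neq0}a(x)e_x$ be a finite sum in $X$, and for $L>K$ set $\mu_L=\sum_{x\in M_L}a(x)e_x$. Then
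\[
\|\mu\|=\sum_{L>K}\|\mu_L\|\qquad\text{and}\qquad \frac12\sum_{x\in M_L}|a(x)|\leq\|\mu_L\|\leq L\sum_{x\in M_L}|a(x)|.
\]
\end{proposition}
\begin{proof}
By Definition \ref{def:M}$(iii)$, a function that vanishes at $0$ and is $1$-Lipschitz on each $M_L\cup\{0\}$ is $1$-Lipschitz on $M$. So norming functionals for the $\mu_L$ can be glued, which gives the equality. The upper bound holds since $\|e_x\|=L$ for $x\in M_L$. For the lower bound, note that any function $M\to[-\frac12,\frac12]$ is $1$-Lipschitz.
\end{proof}

\section{The main result and corollaries}\label{sec:main}

We can now prove the following statement. It implies Theorem \ref{thm:main}, since $[\N]^k\seq\cA^{(k)}$ for any regular $\cA$, and $K$ can be taken arbitrarily large.

\begin{theorem}\label{thm:general}
Fix a regular family $\cA$ and an integer $K\geq2$, and let $M$ and $X$ be as in Definition \ref{def:M}.
\begin{enumerate}[$(a)$]
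\item For any $k\geq1$ and any front $\cF\seq\cA^{(k)}$, the space $X$ is $(\cF,2+\frac4K)$-concentrated.
\item If $Y$ is a reflexive Banach space or a stable metric space, then $M$ does not coarsely embed into $Y$, and $B_X$ does not uniformly embed into $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:general}$(a)$}}]
Set $\theta=1+\frac2K$, so $\theta\leq2$. Let $p$ be the generic type of $\cF$. Fix a bounded map $F\colon\cF\to X$ and some $\epsilon>0$. A uniformly small perturbation of $F$ changes $\omega(F)$ and all diameters by a small amount. So we may assume that each value is a finite sum $F(u)=\sum_{x\neq0}a_u(x)e_x$. Let $F_L(u)$ be the part of this sum supported on $M_L$. We will find $x_0\in X$ such that
\[
\lim_{u\to p}\|F(u)-x_0\|<\theta\omega(F)+11\epsilon.\tag{$\dagger\dagger$}
\]
This suffices by Proposition \ref{prop:large}, since $\epsilon$ is arbitrary.

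By Proposition \ref{prop:norm}, $\sum_L\lim_{u\to p}\|F_L(u)\|\leq\sup_u\|F(u)\|$. So we may fix $L_0>K$ such that
\[
\sum_{L>L_0}\lim_{u\to p}\|F_L(u)\|<\epsilon.
\]
Let $\Omega=\cS^{(L_0)}$. This is a compact family containing all singletons and all members of $M_L$ for $L\leq L_0$. Writing $\delta_\sigma$ for the point mass at $\sigma\in\Omega$, define
\[
\nu_u=\sum_{K<L\leq L_0}\ \sum_{x\in M_L}L|a_u(x)|\,\delta_x+\sum_{L>L_0}\|F_L(u)\|\,\delta_{\{L\}}.
\]
By Proposition \ref{prop:norm}, $\nu_u$ has total mass at most $2L_0\|F(u)\|$. Fix $T\geq2L_0(k+1)$ large enough for Lemma \ref{lem:hump}, applied to these measures and $\epsilon$.

Choose a finite set $Z\seq M$, with $0\in Z$, such that for all $K<L\leq L_0$ and $x\in M_L$, there is some $z\in Z\cap M_L$ with $z\cap[T]=x\cap[T]$. Let $X_0$ be the span of $\{e_z:z\in Z\}$, and set
\[
R=\lim_{u\to p}\dist(F(u),X_0).
\]
Our goal is to bound $R$. Let $E$ be the set of $u\in\cF$ such that
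\[
\dist(F(u),X_0)>R-\epsilon\qquad\text{and}\qquad\sum_{L_0<L\leq T}\|F_L(u)\|<\epsilon.
\]
Then $E\in p$. Apply Lemma \ref{lem:hump} to obtain an interlaced pair $(u,v)$ in $E$ and a system of windows above $T$. For $w\in\{u,v\}$, define
\[
G_w=\bigcup_{K<L\leq L_0}\{x\in M_L:x\seq[T]\cup W(w)\}\ \cup\bigcup_{L\in W(w)}M_L,
\]
and set $F'(w)=\sum_{x\in G_w}a_w(x)e_x$.\medskip

\noindent\textit{Claim 1.} $\|F(w)-F'(w)\|<2\epsilon$ for both $w\in\{u,v\}$.

\noindent\textit{Proof.} There are three kinds of omitted terms:
\begin{enumerate}[$(1)$]
\item $a_w(x)e_x$, where $x\in M_L$, $L\leq L_0$, and $x\not\seq[T]\cup W(w)$;
\item $F_L(w)$, where $L>T$ and $L\notin W(w)$;
\item $F_L(w)$, where $L_0<L\leq T$.
\end{enumerate}
The norms of the terms in $(1)$ and $(2)$ add up to $\nu_w(\{\sigma:\sigma\not\seq[T]\cup W(w)\})$, which is less than $\epsilon$. The norms of those in $(3)$ add up to less than $\epsilon$ since $w\in E$.\clqed\medskip

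\noindent\textit{Claim 2.} If $x\in G_u$ and $y\in G_v\cup\{0\}$ then $d(x,Z)\leq\theta d(x,y)$.

\noindent\textit{Proof.} Say $x\in M_L$. If $y\notin M_L$ then $d(x,Z)\leq d(x,0)\leq d(x,y)$. So assume $y\in M_L$. Since $W(u)$ and $W(v)$ are disjoint, we must have $L\leq L_0$. Hence $x\seq[T]\cup W(u)$ and $y\seq[T]\cup W(v)$. Choose $z\in Z\cap M_L$ with $z\cap[T]=x\cap[T]$.

If $x=y$ then $x\seq[T]$, so $x$ is an initial segment of $z$. Since $M_L$ is a front, $x=z$ and $d(x,Z)=0$. If $x\neq y$ then, by Proposition \ref{prop:rho}$(c)$ and Lemma \ref{lem:key},
\[
\rho(x,z)\leq h_x(T)\leq\rho(x,y)+2.
\]
Since $d(x,y)\geq K$, it follows that $d(x,z)\leq d(x,y)+2\leq\theta d(x,y)$.\clqed\medskip

\noindent\textit{Claim 3.} $\dist(F'(u),X_0)\leq\theta\|F'(u)-F'(v)\|$.

\noindent\textit{Proof.} By the Hahn-Banach Theorem, there is a $1$-Lipschitz function $f\colon M\to\R$, vanishing on $Z$, such that $\langle f,F'(u)\rangle=\dist(F'(u),X_0)$. By Claim 2,
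\[
|f(x)|\leq d(x,Z)\leq\theta d(x,y)
\]
for all $x\in G_u$ and $y\in G_v\cup\{0\}$. In particular, $f$ vanishes on $G_u\cap G_v$. So the function that equals $f$ on $G_u$ and $0$ on $G_v\cup\{0\}$ is well-defined and $\theta$-Lipschitz. Extend it to a $\theta$-Lipschitz function $f'$ on $M$. Then
\[
\langle f,F'(u)\rangle=\langle f',F'(u)-F'(v)\rangle\leq\theta\|F'(u)-F'(v)\|,
\]
as desired.\clqed\medskip

Since $u\in E$ and $(u,v)$ is interlaced, Claims 1 and 3 give
\[
R<\dist(F'(u),X_0)+3\epsilon\leq\theta(\omega(F)+4\epsilon)+3\epsilon\leq\theta\omega(F)+11\epsilon.
\]
Finally, for each member of $\cF$, choose a point of $X_0$ nearest to its image under $F$. These points form a bounded subset of a finite-dimensional space, so they converge in norm along $p$ to some $x_0\in X_0$. The left side of $(\dagger\dagger)$ is then equal to $R$, which finishes the proof.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:general}$(b)$}}]
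We first record what Theorem \ref{thm:fronts} says about the fronts $M_L$.\medskip

\noindent\textit{Claim.} Fix $L>K$ and $\eta,\epsilon>0$. Suppose $F\colon M_L\to Y$ is bounded, and $d(F(x),F(y))\leq\eta$ whenever $d(x,y)\leq K$. Then there are $x,y\in M_L$ such that $d(x,y)=L$ and $d(F(x),F(y))\leq2\eta+\epsilon$.

\noindent\textit{Proof.} By Proposition \ref{prop:rho}$(a)$, interlaced members of $M_L$ are at distance $K$, and so $\omega(F)\leq\eta$. By Theorem \ref{thm:fronts}, there is an infinite $I\seq\N$ such that $\diam F(M_L\res I)\leq2\eta+\epsilon$. Let $x\in M_L$ be an initial segment of $I$, and let $y\in M_L$ be an initial segment of $I\backslash x$. Then $d(x,y)=L$ by Proposition \ref{prop:rho}$(b)$.\clqed\medskip

Suppose $F\colon M\to Y$ is a coarse embedding, witnessed by $\kappa_1$ and $\kappa_2$. Then $F$ is bounded on each $M_L$. By the claim, $\kappa_1(L)\leq2\kappa_2(K)+1$ for all $L>K$. This is impossible since $\kappa_1$ is nondecreasing and unbounded.

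Now suppose $H\colon B_X\to Y$ is uniformly continuous. Since $B_X$ is convex and bounded, $H$ is bounded. Fix $\eta>0$, and choose $L>K$ so that points of $B_X$ at distance at most $K/L$ have images at distance at most $\eta$. Apply the claim to the map $x\mapsto H(e_x/L)$ on $M_L$, with $\epsilon=\eta$. We obtain two points of $B_X$ at distance $1$ whose images are at distance at most $3\eta$. Since $\eta$ was arbitrary, $H$ is not a uniform embedding.
\end{proof}

The linear structure of the counterexample is quite simple. By Proposition \ref{prop:norm}, $X$ is an $\ell_1$-sum of spaces isomorphic to $\ell_1$, and so it has the Schur property and the Radon-Nikod\'ym property. Also, property $\cQ$ implies upper stability by \cite{BSZ}. So Theorem \ref{thm:main} has the following consequence.

\begin{corollary}\label{cor:upper}
There is a separable upper stable Banach space, with the Schur and Radon-Nikod\'ym properties, which does not embed coarsely or uniformly into any reflexive Banach space or any stable metric space.
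\end{corollary}

Next, given a regular family $\cA$, say that a metric space has \textbf{property $\cQ_{\cA}$} if there is some $C$ such that the space is $(\cF,C)$-concentrated for all $k\geq 1$ and all fronts $\cF\seq\cA^{(k)}$. Each of these properties implies $\cQ$, and by Theorem \ref{thm:fronts} they all hold in reflexive spaces and stable metric spaces. By Example \ref{ex:schreier}, they involve fronts of arbitrarily large countable rank.

\begin{corollary}\label{cor:hierarchy}
For every regular family $\cA$, there is a regular family $\cS\supseteq\cA$ and a separable Banach space which has property $\cQ_{\cA}$, fails property $\cQ_{\cS}$, and does not coarsely embed into any reflexive space.
\end{corollary}
\begin{proof}
Let $\cS$ and $X$ be as in Section \ref{sec:construction}, with $K=2$. By Theorem \ref{thm:general}, we only need to check that $X$ fails $\cQ_{\cS}$. The front $M_L$ is contained in $\cS^{(L)}$. By Proposition \ref{prop:rho}, the map $F(x)=e_x$ on $M_L$ satisfies $\omega(F)=2$, while $\diam F(M_L\res I)=L$ for every infinite $I$. Since $L$ is arbitrary, no constant $C$ works.
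\end{proof}

\begin{remark}
Corollary \ref{cor:hierarchy} shows that no single property $\cQ_{\cA}$ characterizes coarse embeddability into reflexive spaces, even among separable Banach spaces. We do not know whether a separable Banach space that is $(\cF,C)$-concentrated for \emph{all} fronts $\cF$ must coarsely embed into a reflexive space.
\end{remark}

\end{document}
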